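\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Leb}{\mathcal L^2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Stability of MHD contact discontinuities]{Uniqueness and stability of MHD contact discontinuities among bounded weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 76W05, Secondary: 35L65, 35L67, 35B35}
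\thanks{\textit{Key words and phrases}. Ideal magnetohydrodynamics, Contact discontinuity, Weak--strong uniqueness, Relative entropy, Lipschitz truncation}

\begin{document}

\begin{abstract}
We prove weak--strong uniqueness and $L^2$ stability for contact discontinuities of ideal compressible magnetohydrodynamics. The interface may be curved and accelerating, the jump may be large, and no Rayleigh--Taylor sign condition is imposed. In two dimensions the result holds among all bounded weak solutions satisfying the energy inequality and the renormalized entropy inequalities, with no assumption of bounded variation, strong traces, or absence of vacuum. In three dimensions it holds among those solutions whose magnetic field has transported Euler potentials near the interface. The proof uses the relative entropy method with a separate shift on each magnetic field line.
\end{abstract}

\maketitle

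\section{Introduction}
Consider the equations of ideal compressible magnetohydrodynamics (MHD),
\begin{equation}\label{eq:mhd}
\left\{\begin{aligned}
\rho_t+\dv(\rho u)&=0,\\
(\rho u)_t+\dv(\rho u\otimes u-B\otimes B)+\nabla\big(p+\tfrac12|B|^2\big)&=0,\\
B_t+\textstyle\sum_j\partial_j(u_jB-B_ju)=0,\qquad \dv B&=0,\\
\mathcal E_t+\dv\big((\mathcal E+p+\tfrac12|B|^2)u-(u\cdot B)B\big)&=0,
\end{aligned}\right.
\end{equation}
in the slab $\Omega=\T^{d-1}\times(-1,1)$, $d\in\{2,3\}$. The unknown $W=(\rho,u,B,s)$ consists of the density, the velocity $u\in\R^d$, the magnetic field $B\in\R^d$, and the specific entropy. The pressure and total energy are
\[
p=\rho^\gamma e^s,\qquad \mathcal E=\tfrac12\rho|u|^2+\tfrac12|B|^2+\frac p{\gamma-1},\qquad \gamma>1 .
\]
On the walls $u=0$ and the normal component of $B$ is prescribed. We fix $T>0$ and write $Q=[0,T]\times\overline\Omega$. We study the following solutions, which describe two plasmas separated by a material interface that the magnetic field crosses.

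\begin{definition}\label{def:contact}
A \emph{contact discontinuity} is a function $V=(r,U,H,S)$ on $Q$, with pressure $P=r^\gamma e^S$, together with a $C^3$ hypersurface $\Gamma=\bigcup_t\{t\}\times\Gamma_t$, such that:
\begin{enumerate}[(i)]
\item each $\Gamma_t\subset\Omega$ is diffeomorphic to $\T^{d-1}$ and separates the two walls;
\item on the upper and lower components $Q^+$ and $Q^-$ of $Q\setminus\Gamma$, the function $V$ is $C^3$ up to the boundary and solves \eqref{eq:mhd}, with $\inf r>0$ and $U=0$ on $\partial\Omega$;
\item if $n$ is the unit normal to $\Gamma_t$ pointing into $Q^+$, then $\Gamma_t$ moves with normal speed $U\cdot n$, and at every point of $\Gamma$
\[
[P]=0,\qquad [U]=0,\qquad [H]=0,\qquad [S]\ne0,\qquad H\cdot n\neq0 .
\]
\end{enumerate}
\end{definition}
By the symmetry $B\mapsto-B$ we may assume $H\cdot n>0$.

Morando, Trakhinin, and Trebeschi \cite{MTT15,MTT18} constructed MHD contact discontinuities for $d=2$ under a Rayleigh--Taylor sign condition on $[\partial_nP]$. Trakhinin and Wang \cite{TW} treated the problem with surface tension. Wang and Xin \cite{WX} then proved local well-posedness in the slab, in two and three dimensions, with neither a sign condition nor surface tension. In these works uniqueness is proved among piecewise smooth solutions having a single front. This leaves open whether the same data can produce other weak solutions, for instance one in which the two plasmas mix. This is the question we address.

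We require of weak solutions that the entropy does not decrease along the flow. In weak form this reads
\begin{equation}\label{eq:ren}
(\rho\chi(s))_t+\dv(\rho\chi(s)u)\ge0\qquad\text{for every continuous nondecreasing }\chi .
\end{equation}
A bounded weak solution is called \emph{admissible} if it satisfies \eqref{eq:ren}, and an \emph{entropy solution} if it satisfies the inequality for $\chi(s)=s$. The precise formulation is Definition~\ref{def:weak}. Renormalized inequalities of this type are used for the Euler system in \cite{BF}.

The relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP} gives uniqueness of Lipschitz solutions among entropy solutions, and it extends to planar rarefaction waves \cite{CC,FK}. For discontinuous solutions in several dimensions the known results are mostly negative. Planar Riemann solutions of the isentropic Euler system that contain a shock are not unique \cite{CDK,MK}. For a suitable pressure law, neither are vortex sheets \cite{KS}. Examples of non-uniqueness for compressible MHD are given in \cite{KM,FL}.

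Positive results have been obtained by restricting to vanishing dissipation limits. Kang, Vasseur, and Wang \cite{KVW} treated planar contact discontinuities of the Euler system in this way, and Faile, Lacroix-Violet, and Vasseur \cite{FLV} treated general entropy waves. In both works the velocity and pressure of the wave are constant. For planar shocks see \cite{CCVW}. We know of no earlier result in which a curved, accelerating discontinuity of the multidimensional Euler or MHD system is shown to be unique among bounded weak solutions of the inviscid equations.

\subsection{Main results}
Our first theorem gives two situations in which \eqref{eq:ren} follows from the usual entropy inequality. We say that $u$ has a \emph{bi-Lipschitz flow} if there is a bi-Lipschitz homeomorphism $(t,y)\mapsto(t,X(t,y))$ of $Q$ with $X(0,y)=y$ and $\partial_tX=u(t,X)$ a.e.

\begin{theorem}\label{thm:adm}
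An entropy solution is admissible if either
\begin{enumerate}[(i)]
\item its velocity has a bi-Lipschitz flow, or
\item $d=2$, and $\rho$ and $B_2$ are bounded below by a positive constant.
\end{enumerate}
\end{theorem}

To state the stability theorem we need to label the field lines. The flux $\ell^{d-1}:=\int_{\Gamma_t}H\cdot n$ is independent of time. Let $\Sigma=(\R/\ell\mathbb Z)^{d-1}$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. A \emph{flux map} of $W$ on a relatively open set $N\subset Q$ is a Lipschitz map $\psi:N\to\Sigma$ such that
\begin{equation}\label{eq:fluxmap}
\psi_t+u\cdot\nabla\psi=0,\qquad
B=\nabla^\perp\psi\quad(d=2),\qquad B=\nabla\psi_1\times\nabla\psi_2\quad(d=3)
\end{equation}
a.e.\ in $N$, the formula for $B$ holding also at $t=0$. For $d=3$, the functions $\psi_1,\psi_2$ are the classical Euler potentials. In Lemma~\ref{lem:coord} we construct a flux map $\Psi$ of $V$ on a neighborhood $N$ of $\Gamma$, which may be taken arbitrarily thin. We fix $N$ and $\Psi$, and denote by $N_0$ the slice of $N$ at $t=0$.

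\begin{theorem}\label{thm:main}
Let $V$ be a contact discontinuity and $M>0$. Let $W$ be an admissible solution with initial data $W_0$ and $|W|\le M$.
\begin{enumerate}[(i)]
\item If $d=2$, set $\varepsilon=\norm{W_0-V(0)}_{L^2(\Omega)}$.
\item If $d=3$, assume that $W$ has a flux map $\psi$ on $N$, and set
\begin{equation}\label{eq:eps}
\varepsilon=\norm{W_0-V(0)}_{L^2(\Omega)}+\norm{\dist(\psi(0),\Psi(0))}_{L^2(N_0)}.
\end{equation}
\end{enumerate}
Then for a.e.\ $t\in(0,T)$,
\begin{gather}
\norm{(u-U,\,B-H,\,p-P)(t)}_{L^2}^2+\int_\Omega\dist(x,\Gamma_t)\,|(\rho-r,\,s-S)|^2\,dx\le C\varepsilon^2,\label{eq:main}\\
\norm{(\rho-r,\,s-S)(t)}_{L^2}^2\le C\varepsilon,\label{eq:main2}
\end{gather}
where $C$ depends only on $V$, $N$, $\Psi$, $T$, $\gamma$, and $M$. In particular, $W=V$ a.e.\ if $\varepsilon=0$.
\end{theorem}

\subsection{Remarks on Theorem \ref{thm:main}}
\begin{itemize}
\item No smallness is assumed, and the estimates hold for as long as $V$ exists. The field $H\cdot n$ may be arbitrarily weak. The solution $W$ may contain vacuum, magnetic nulls, and closed field lines.

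\item The exponents in \eqref{eq:main} and \eqref{eq:main2} differ because moving the interface by $\varepsilon$ changes the density by $\varepsilon^{1/2}$ in $L^2$.

\item Every piecewise smooth entropy solution satisfies \eqref{eq:ren}. Indeed, at a jump with mass flux $j$, the inequality $j[s]\ge0$ implies $j[\chi(s)]\ge0$. By Theorem~\ref{thm:adm}, if $d=2$ and $H_2>0$, then $V$ is also unique among ordinary entropy solutions with $\rho$ and $B_2$ bounded below by a positive constant.

\item For $d=3$ the constant does not depend on the Lipschitz norm of $\psi$. If $u$ has a bi-Lipschitz flow and $B(0)$ has Lipschitz Euler potentials $\Omega\to\Sigma$, then a flux map is obtained by transporting them.

\item We do not prove uniqueness in three dimensions without a flux map, nor under the single entropy inequality outside the cases above. We make no claim about the existence of weak solutions for general data.
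\end{itemize}

\subsection{Proof strategy}
In two dimensions every bounded weak solution has a flux map (Lemma~\ref{lem:2d}). Both cases of Theorem~\ref{thm:main} therefore reduce to one statement.

\begin{proposition}\label{prop:main}
Let $d\in\{2,3\}$, and let $W$ be an admissible solution with $|W|\le M$ and a flux map on $N$. Then \eqref{eq:main} holds with $\varepsilon$ given by \eqref{eq:eps}.
\end{proposition}

Since $U$, $H$, and $P$ are Lipschitz, they can be used as test functions in a relative entropy computation. All the resulting errors are quadratic except
\begin{equation}\label{eq:I}
I(t)=\int_0^t\!\!\int_\Omega(\rho-r)\,A\cdot(u-U)\,dx\,d\tau,\qquad A=U_t+U\cdot\nabla U .
\end{equation}
This term is absent for waves with constant velocity. For a perturbation of size $\varepsilon$ that moves the interface, the Cauchy--Schwarz inequality bounds it only by $\varepsilon^{3/2}$, whereas we need $\varepsilon^2$.

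We split $u-U$ into a part across the field lines and a part along them. The first is a material derivative of $\psi-\Psi$. It is handled by the induction equation and a trace inequality along $B$. For smooth solutions, a trace inequality along the transversal field is the mechanism by which Wang and Xin \cite{WX} remove the sign condition. The second part gives the time derivative of a potential energy, whose sign is that of $[\partial_nP]$. This energy is bounded by the mass $K$ lying on the wrong side of $\Gamma_t$, weighted by its distance to $\Gamma_t$. A distance-weighted phase error of this kind is used for two-phase Navier--Stokes flows by Fischer and Hensel \cite{FH}.

The main step is to bound $K$ by a \emph{small} multiple of the relative entropy, up to terms suitable for Gronwall's lemma. The reason this is possible is that the two plasmas cannot pass through each other on a field line. To use it we test the entropy inequality with a weight that is shifted by the weak solution. This is the technique of Serre and Vasseur \cite{SV} for one-dimensional contact discontinuities, and of \cite{KVW,FLV} in several dimensions, where the shift is transported by an $H^1$ velocity.

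Here $u$ is only bounded. We restrict the balance laws to the level sets of $\psi$, as Alberti, Bianchini, and Crippa \cite{ABC} do for autonomous planar continuity equations, and introduce on each a mass coordinate as in Wagner \cite{Wag}. A level set may fold or be disconnected, so this coordinate is only $BV$ and cannot be used as a test function. We take as the shift its Lipschitz truncation in the sense of Acerbi and Fusco \cite{AF}. The error is linear in the relative entropy, because a fold costs a fixed amount of magnetic energy per unit length and flux.

\medskip
Section~\ref{sec:prelim} defines weak solutions, constructs coordinates near $\Gamma$, and proves Theorem~\ref{thm:adm}. Section~\ref{sec:proof} proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
We write
\[
D=\partial_t+u\cdot\nabla,\qquad \bar D=\partial_t+U\cdot\nabla,\qquad v=u-U,\qquad b=B-H,
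\]
and $z_\pm=\max(\pm z,0)$. Unless a domain or a measure is shown, $\int$ is the integral over $\Omega$ and $\iint$ is the integral over $(0,t)\times\Omega$. The constants $c,C>0$ depend only on the quantities listed in Theorem~\ref{thm:main}. For the area formula, disintegration of measures, and basic facts on $BV$ functions we refer to \cite{AFP,EG}.

\subsection{Admissible solutions}
\begin{definition}\label{def:weak}
A bounded Borel function $W=(\rho,u,B,s)$ with $\rho\ge0$ and $W(0)=W_0$ is an \emph{admissible solution} if there is a set $\cT\subset[0,T)$ of full measure, containing $0$, with the following property. For all $t\in\cT$, all Lipschitz $\varphi:Q\to\R$ and $w:Q\to\R^d$, and all continuous nondecreasing $\chi$,
\begin{align}
\Big[\int\rho\varphi\Big]_0^t&=\iint\rho D\varphi,\label{eq:mass}\\
\Big[\int\rho u\cdot w\Big]_0^t&=\iint\rho u\cdot Dw-B\cdot(B\cdot\nabla w)+\big(p+\tfrac12|B|^2\big)\dv w\quad\text{if }w|_{\partial\Omega}=0,\label{eq:mom}\\
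\Big[\int B\cdot w\Big]_0^t&=\iint B\cdot Dw-u\cdot(B\cdot\nabla w),\label{eq:ind}\\
\int(B-H)(t)\cdot\nabla\varphi(t)&=0,\qquad \Big[\int\mathcal E\Big]_0^t\le0,\label{eq:div}\\
\Big[\int\rho\chi(s)\varphi\Big]_0^t&\ge\iint\rho\chi(s)D\varphi\quad\text{if }\varphi\ge0.\label{eq:ent}
\end{align}
It is an \emph{entropy solution} if \eqref{eq:ent} is required only for $\chi(s)=s$.
\end{definition}

The first condition in \eqref{eq:div} says that $\dv B=0$ and that $B$ and $H$ have the same normal component on the walls. We use the energy equation only through the global inequality. It is equivalent to impose \eqref{eq:mass}--\eqref{eq:ind} and \eqref{eq:ent} in the usual way, on $[0,T]$ with test functions vanishing at $T$. One then takes $\cT\setminus\{0\}$ inside the set of Lebesgue points of $t\mapsto W(t)\in L^1(\Omega)$. The contact discontinuity $V$ is itself admissible.

We need entropies that depend on $(t,x)$. A \emph{test entropy} is a function $\Phi(s,t,x)=F(s,w(t,x))$, with $F$ of class $C^2$ and $w$ a vector of Lipschitz functions. Its production is
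\[
\Pi_t[\Phi]=\Big[\int\rho\Phi\Big]_0^t-\iint\rho D\Phi .
\]
Here and below $D\Phi$ is computed \emph{at fixed $s$}, and then $\Phi$ and $D\Phi$ are evaluated at $s=s(t,x)$. By \eqref{eq:ent}, the functional $\varphi\mapsto\Pi_t[s\varphi]$ is positive. It is therefore given by a finite measure $\sigma_t\ge0$ on $[0,t]\times\overline\Omega$. We denote its total mass by $\sigma(t)$.

\begin{lemma}\label{lem:prod}
Let $W$ be admissible with $|W|\le M$, and let $t\in\cT$. Let $\Phi$ be a test entropy such that $\lambda_1\le\partial_s\Phi\le\lambda_2$ for $|s|\le M$, where $\lambda_1,\lambda_2$ are Lipschitz functions of $(t,x)$. Then
\[
\int\lambda_1\,d\sigma_t\le\Pi_t[\Phi]\le\int\lambda_2\,d\sigma_t .
\]
\end{lemma}
\begin{proof}
By dominated convergence, \eqref{eq:ent} holds for $\chi=\mathbf 1_{(k,\infty)}$. For $|s|\le M$ we have
\[
\Phi(s,\cdot)=\Phi(-M,\cdot)+\int_{-M}^M\partial_s\Phi(k,\cdot)\,\mathbf 1_{s>k}\,dk .
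\]
If $\partial_s\Phi\ge0$, then \eqref{eq:mass}, \eqref{eq:ent}, and Fubini's theorem give $\Pi_t[\Phi]\ge0$. Apply this to $\Phi-\lambda_1s$ and to $\lambda_2s-\Phi$.
\end{proof}

\subsection{Coordinates near the interface}
The functions $U,H,P$ are Lipschitz on $Q$. Off $\Gamma$ we have $\bar DS=0$ and
\begin{equation}\label{eq:strong}
rA+\nabla\big(P+\tfrac12|H|^2\big)=H\cdot\nabla H,\quad
\bar DH=H\cdot\nabla U-H\dv U,\quad \bar DP=-\gamma P\dv U .
\end{equation}
Since $\bar D$ is tangent to $\Gamma$ and $[U]=0$, the acceleration $A=\bar DU$ is continuous across $\Gamma$. Hence $A$ is Lipschitz too.

Extend the restriction of $S(0)$ to each side of $\Gamma_0$ to a Lipschitz function on $\overline\Omega$, and transport it by $U$. This gives Lipschitz functions $S^\pm$ on $Q$ with $\bar DS^\pm=0$ and $S^\pm=S$ on $Q^\pm$.

\begin{lemma}\label{lem:coord}
For every sufficiently small $\delta_0\in(0,1)$ there is a Lipschitz function $z:Q\to[-\delta_0,\delta_0]$ such that $\bar Dz=0$, $\pm z>0$ on $Q^\pm$, and $|z|$ is comparable to $\dist(x,\Gamma_t)$. The set $N=\{|z|<\delta_0\}$ stays away from the walls, and $V$ has a flux map $\Psi$ on $N$. Moreover, on $N$ we have $|S^+-S^-|\ge c$ and
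\begin{equation}\label{eq:coord}
H\cdot\nabla z=r,\qquad A=\frac{A\cdot H}r\nabla z+\sum_{j=1}^{d-1}\beta_j\nabla\Psi_j,
\end{equation}
with $\beta_j$ Lipschitz. At each time, $(z,\Psi)$ sends $r\,dx$ to Lebesgue measure on $(-\delta_0,\delta_0)\times\Sigma$.
\end{lemma}
\begin{proof}
Choose a $C^2$ parametrization $h\mapsto X(0,0,h)$ of $\Gamma_0$ by $\Sigma$ in which the flux measure $H\cdot n\,dS$ becomes $dh$. For $d=2$ it is obtained by integrating the flux density. For $d=3$ one integrates its marginal in the first variable and its conditional density in the second.

For $|z|\le\delta_0$, let $X(0,z,h)$ be the image of $X(0,0,h)$ under the time-$z$ flow of $(H/r)(0,\cdot)$. Let $X(t,z,h)$ be the image of $X(0,z,h)$ under the flow of $U$. By transversality, for small $\delta_0$ the map $(t,z,h)\mapsto(t,X)$ is bi-Lipschitz onto a neighborhood of $\Gamma$ on which $|S^+-S^-|\ge c$. It is $C^2$ on each of the sets $\{\pm z\ge0\}$.

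At $t=0$ we have $\partial_zX=H/r$, and $r\,dx=dz\,dh$ because $\dv H=0$. Both relations persist in time, by $\bar D(H/r)=(H/r)\cdot\nabla U$ and conservation of mass. Let $(z,\Psi)$ be the inverse of $X(t,\cdot)$, and extend $z$ by $\pm\delta_0$. With the appropriate orientation of $\Sigma$, Cramer's rule gives \eqref{eq:fluxmap} for $V$ and $\Psi$. Finally, \eqref{eq:coord} holds with $\beta_j=A\cdot\partial_{h_j}X$, which is continuous across $z=0$ and hence Lipschitz.
\end{proof}

\subsection{Flux maps}
\begin{lemma}\label{lem:2d}
If $d=2$, every entropy solution has a flux map $\psi$ on $Q$ with
\[
\norm{\dist(\psi(0),\Psi(0))}_{L^2(N_0)}\le C\norm{b(0)}_{L^2(\Omega)} .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ind} and \eqref{eq:div}, the bounded one-form $B_2\,dx_1-B_1\,dx_2-(u_1B_2-u_2B_1)\,dt$ is closed, and its period in $x_1$ is $\ell$. It thus has a Lipschitz primitive $\psi:Q\to\Sigma$, which satisfies \eqref{eq:fluxmap}. The formula $B(0)=\nabla^\perp\psi(0)$ holds because $B(t)\rightharpoonup B(0)$ as $t\to0$ in $\cT$.

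Likewise, $\Psi(0)$ extends to a stream function of $H(0)$ on $\Omega$ with the same period. So $\psi(0)-\Psi(0)$ lifts to a real valued function on $\Omega$. Choose the additive constant in $\psi$ so that this function has mean zero, and apply Poincar\'e's inequality.
\end{proof}

For any flux map we have $B\cdot\nabla\psi=0$, and $B\cdot\nabla z$ is the Jacobian determinant of $x\mapsto(\psi,z)$. We will use two identities for this Jacobian. The first is a weak form of Ertel's identity.

\begin{lemma}\label{lem:flux}
Let $W$ be an entropy solution with a flux map $\psi$ on $N$. After removing a null set of positive times from $\cT$, the following hold for $t\in\cT$. For Lipschitz $f$ supported in $N$,
\begin{equation}\label{eq:ertel}
\Big[\int fB\cdot\nabla z\Big]_0^t=\iint Df\;B\cdot\nabla z-Dz\;B\cdot\nabla f .
\end{equation}
For $F\in C(\Sigma)$ and $g\in C_c(-\delta_0,\delta_0)$,
\begin{equation}\label{eq:degree}
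\int F(\psi)\,g(z)\,B\cdot\nabla z\,dx=\int_\Sigma F\,dh\int_{\R}g\,dz .
\end{equation}
\end{lemma}
\begin{proof}
Let $z'$ be a smooth function, and take $w=f\nabla z'$ in \eqref{eq:ind}. The terms containing $\nabla^2z'$ cancel, and $\int fB\cdot\nabla\partial_tz'=-\int\partial_tz'\,B\cdot\nabla f$. This gives \eqref{eq:ertel} for $z'$. We obtain it for $z$ by mollification.

For \eqref{eq:degree}, discard the times at which the formula for $B$ in \eqref{eq:fluxmap} fails. We may take $F$ and $g$ smooth. Suppose $F=1$. Since $g(z)\nabla z$ is a gradient, \eqref{eq:div} allows us to replace $B$ by $H$, and the claim follows from Lemma~\ref{lem:coord}. Suppose $F$ has mean zero. Then $Fg\,dh\wedge dz$ is the differential of a compactly supported form on $\Sigma\times(-\delta_0,\delta_0)$, so its pull-back under the Lipschitz map $(\psi,z)$ has integral zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}
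In case (i), change variables by $x=X(t,y)$. Then $D$ becomes $\partial_t$, and \eqref{eq:mass} shows that $\rho\,dx=d\mu(y)$ with $\mu=\rho(0,y)\,dy$. The entropy inequality becomes
\begin{equation}\label{eq:lag}
\int_0^T\!\!\int s\,\partial_t\varphi\,d\mu\,dt+\int s(0)\,\varphi(0)\,d\mu\le0
\end{equation}
for all Lipschitz $\varphi\ge0$ vanishing at $T$. This says exactly that, for $\mu$-a.e.\ $y$, the function $t\mapsto s(t,y)$, extended by $s(0,y)$ to $t<0$, agrees a.e.\ with a nondecreasing function. The same is then true of $\chi(s)$. Changing variables back gives \eqref{eq:ent}.

In case (ii), take $\psi$ from Lemma~\ref{lem:2d}. Since $\partial_1\psi=B_2$ is bounded below, $(t,x)\mapsto(t,x_2,\psi)$ is bi-Lipschitz from $Q$ onto $[0,T]\times[-1,1]\times\Sigma$. In these coordinates $D=\partial_t+u_2\partial_{x_2}$ and $\rho\,dx=m\,dx_2\,dh$, where $m=\rho/B_2$.

Use test functions $\varphi(t,x_2)F(h)$, with $\varphi$ in a countable family dense in $C^1$. For a.e.\ $h$ we obtain
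\[
m_t+(mu_2)_{x_2}=0,\qquad (ms)_t+(msu_2)_{x_2}\ge0,
\]
with the given initial values and with zero flux at $x_2=\pm1$. The potential $y$ defined by $dy=m\,dx_2-mu_2\,dt$ is constant on each wall. As $m$ is bounded above and below, $(t,y)$ are bi-Lipschitz coordinates, in which the second inequality is \eqref{eq:lag} with $\mu=dy$. It therefore holds with $\chi(s)$ in place of $s$. Undoing both changes of variables and integrating in $h$ gives \eqref{eq:ent}. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}
We first prove an estimate in one space dimension, which will later be applied on each field line. We then derive the relative entropy inequality and reduce the term \eqref{eq:I} to that estimate. A parameter $0<\delta\le\delta_0/8$ is fixed at the end. Constants denoted by $C$ do not depend on $\delta$, while those denoted by $C_\delta$ may.

\subsection{Constructing the shift}
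Fix $t\in(0,T)$. Let $J=(-8\delta,8\delta)$, and divide the rectangle $R=(-\delta,t+\delta)\times J$, with coordinates $(\tau,z)$, into
\[
R_0=(-\delta,0)\times J,\qquad R_*=[0,t]\times J,\qquad R_1=(t,t+\delta)\times J .
\]
We consider finite measures $m_\pm\ge0$, $j_\pm$, and $\nu\ge0$ on $R$. They represent the masses of two phases, their fluxes, and the relative entropy. Set
\[
m=m_++m_-,\qquad j=j_++j_-,\qquad \kappa=m_+\mathbf 1_{z<0}+m_-\mathbf 1_{z\ge0}.
\]
Thus $\kappa$ is the mass on the wrong side of $z=0$. Lebesgue measure on $R$ is denoted by $\Leb$.

\begin{lemma}\label{lem:1d}
Suppose that the following hold with constants $\Lambda\ge1$ and $\omega\ge0$.
\begin{enumerate}[(a)]
\item On $R_i$, $i=0,1$, we have $j_\pm=0$, $m_\pm=d\tau\otimes m^i_\pm$, and $\nu=d\tau\otimes\nu^i$. We define $m^i$ and $\kappa^i$ accordingly.
\item $|j_\pm|\le\Lambda m_\pm$ and $m\le\Lambda(\Leb+\nu)$. For every Borel set $\cA\subset R$,
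\begin{align*}
|j|(\cA)&\le\Lambda\big(\sqrt{|\cA|\,\nu(\cA)}+\nu(\cA)\big),\\
|m-\Leb|(\cA)&\le\Lambda\big(\kappa(\cA)+\sqrt{|\cA|\,\nu(\cA)}+\nu(\cA)\big).
\end{align*}
\item $\partial_\tau m+\partial_zj=0$ in $R$, and $\partial_\tau m_\pm+\partial_zj_\pm$ are measures of total variation at most $\omega$.
\item Outside a set of area at most $\Lambda\nu(R)$, the densities of the absolutely continuous parts satisfy $m\,j_\pm=j\,m_\pm$.
\end{enumerate}
Then, with $C$ depending only on $\Lambda$ and $T$,
\begin{equation}\label{eq:1d}
\int_{|z|<\delta}|z|\,d\kappa^1\le C\Big(\int_J|z|\,d\kappa^0+\nu(R)+\delta^{-1}\nu(R_*)+\delta\omega\Big).
\end{equation}
\end{lemma}

Condition (d) says that, outside a small set, the two phases move with the same velocity.

\begin{proof}
Let $\alpha>0$ be such that $\alpha^2$ is at least the bracket in \eqref{eq:1d}. We bound the left side by $C\alpha^2$. It is always at most $\delta\,m^1(J)=m(R_1)\le C(\delta^2+\alpha^2)$. So we may assume $\alpha\le c_*\delta$, with $c_*=c_*(\Lambda,T)$ small.

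\emph{Step 1: the mass coordinate.} By (a) and (b), for every interval $J'\subset J$ and $i=0,1$,
\begin{equation}\label{eq:slice}
m^i(J')\le C(|J'|+\alpha),\qquad |m^i-dz|(J')\le C\big(\kappa^i(J')+\alpha\big).
\end{equation}
Since $\nu(R_*)\le\delta\alpha^2$ and $|R_*|\le16T\delta$, we also have $|j|(R)\le C\delta\alpha$. Splitting $J$ at $|z|=\alpha$ gives
\begin{equation}\label{eq:k0}
\kappa^0(J)\le m^0([-\alpha,\alpha])+\alpha^{-1}\int_J|z|\,d\kappa^0\le C\alpha .
\end{equation}

By (c) there is $y\in BV(R)$ with $\partial_zy=m$ and $\partial_\tau y=-j$. On $R_i$ it equals a nondecreasing function $y^i(z)$, which we take right continuous. By \eqref{eq:slice} and \eqref{eq:k0}, we can choose the additive constant so that $|y^0-z|\le C\alpha$ on $J$. The bound on $|j|(R)$ then yields
\begin{equation}\label{eq:L1}
\int_J|y(\tau,z)-z|\,dz\le C\delta\alpha\qquad\text{for a.e. }\tau .
\end{equation}

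\emph{Step 2: Lipschitz truncation.} Extend $y$ and $\nu$ to $\R^2$ by repeated even reflection. Then $|\nabla y|\le C(\Leb+\nu)$ on $\R^2$. Let $\mathcal M$ be the centered maximal operator and $O=R\cap\{\mathcal M\nu>1\}$. We have $|O|\le C\nu(R)$, whatever the aspect ratio of $R$. To see this, restrict $\mathcal M$ to radii below a fixed bound and apply the weak $(1,1)$ inequality on a large block of copies of $R$. Then let the block, and afterwards the bound, tend to infinity.

At Lebesgue points $\mathsf p,\mathsf p'$ of $y$ one has the standard inequality
\[
|y(\mathsf p)-y(\mathsf p')|\le C|\mathsf p-\mathsf p'|\big(\mathcal M|\nabla y|(\mathsf p)+\mathcal M|\nabla y|(\mathsf p')\big).
\]
Hence there is a $C$-Lipschitz function $\tilde y$ on $\R^2$ which equals $y$ a.e.\ in $R\setminus O$. This function is the shift.

Enlarge $O$ by the exceptional set in (d) and by a null set carrying the singular parts of all the measures. By locality of approximate derivatives, the densities satisfy $\nabla\tilde y=(-j,m)$ a.e.\ in $R\setminus O$. Therefore
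\begin{equation}\label{eq:transp}
|O|+m(O)\le C\alpha^2,\qquad m_\pm\,\partial_\tau\tilde y+j_\pm\,\partial_z\tilde y=0\quad\text{a.e. in }R\setminus O .
\end{equation}

We claim that, for some $C_1=C_1(\Lambda,T)\ge1$,
\begin{equation}\label{eq:unif}
|\tilde y-y^i|\le C_1\alpha\quad\text{on }R_i,\qquad |\tilde y-z|\le\delta/2\quad\text{on }R .
\end{equation}
Every point of $R_i$ lies within $C\alpha$ of a point of $R_i$ where $\tilde y=y^i$. Also $|y^i(z)-y^i(z')|\le C(|z-z'|+\alpha)$ by \eqref{eq:slice}. This gives the first bound.

For the second, take a square in $R$ of side $l=\sqrt{\delta\alpha}$. By \eqref{eq:L1}, the mean of $|y-z|$ over it is at most $Cl$. If $c_*$ is small, $O$ fills at most half of it. So it contains a point where $|\tilde y-z|\le Cl$. By the Lipschitz bound, $|\tilde y-z|\le Cl\le\delta/2$ on the whole square. Such squares cover $R$.

\emph{Step 3: the phases stay ordered by $\tilde y$.} Let $g(y)=\max(0,\min(y,6\delta-y))$. By \eqref{eq:unif}, the functions $g(\pm\tilde y)$ vanish on $R$ for $|z|\ge7\delta$. Let $\lambda(\tau)$ equal $1$ on $[0,t]$, vanish at $-\delta$ and $t+\delta$, and be affine in between.

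Test the equation for $m_\mp$ in (c) with $\lambda$ times a mollification of $g(\pm\tilde y)$, and let the mollification parameter tend to zero. The source contributes at most $3\delta\omega$. The gradient of $g(\pm\tilde y)$ is a.e.\ a multiple of $\nabla\tilde y$. Thus, by \eqref{eq:transp} and dominated convergence, the terms containing this gradient tend to zero on $R\setminus O$. On $O$ they are bounded by $C\alpha^2$. The remaining terms contain $\lambda'$, and they give
\[
\frac1\delta\int_{R_1}g(\tilde y)\,dm_-+g(-\tilde y)\,dm_+
\le\frac1\delta\int_{R_0}g(\tilde y)\,dm_-+g(-\tilde y)\,dm_++C\alpha^2 .
\]
On $R_0$ we have $g(\pm\tilde y)\le(\pm z+C\alpha)_+$. By \eqref{eq:slice} and \eqref{eq:k0}, the first term on the right is at most
\[
\int_J|z|\,d\kappa^0+C\alpha\,\kappa^0(J)+C\alpha\,m^0\big(J\cap[-C\alpha,C\alpha]\big)\le C\alpha^2 .
\]
On $R_1\cap\{|z|<2\delta\}$ we have $|\tilde y|\le3\delta$, so $g(\pm\tilde y)=(\pm\tilde y)_+$. Using \eqref{eq:unif} we obtain
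\begin{equation}\label{eq:order}
\int_{|z|<2\delta}(y^1-C_1\alpha)_+\,dm^1_-+(-y^1-C_1\alpha)_+\,dm^1_+\le C\alpha^2 .
\end{equation}

\emph{Step 4: return to the variable $z$.} Let $z_0=\inf\{z\ge0:y^1(z)\ge2C_1\alpha\}$. By \eqref{eq:unif}, $z_0\le\delta$ if $c_*$ is small. On $J'=(z_0,2\delta)$ we have $\kappa^1=m^1_-$ and $y^1-C_1\alpha\ge y^1/2\ge\alpha$. So \eqref{eq:order} gives
\[
\int_{J'}y^1\,d\kappa^1\le C\alpha^2,\qquad \kappa^1(J')\le C\alpha .
\]
By \eqref{eq:slice}, the oscillation of $y^1-z$ on $J'$ is then at most $C\alpha$. Since $|J'|\ge\delta$, \eqref{eq:L1} implies that $|y^1-z|\le C\alpha$ on $J'$. Hence $\int_{J'}z\,d\kappa^1\le C\alpha^2$.

If $z_0>0$, then $y^1(z_0-)\le2C_1\alpha$, and the jumps of $y^1$ are at most $C\alpha$. Thus $z_0\le y^1(z_0)+C\alpha\le C\alpha$. In all cases
\[
\int_{[0,z_0]}z\,d\kappa^1\le z_0\,m^1([0,z_0])\le C\alpha^2 .
\]
The region $z<0$ is symmetric.
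\end{proof}

\subsection{Weighted relative entropy inequality}
From now on $W$ and $\psi$ are as in Proposition~\ref{prop:main}. Set
\[
Z=p^{1/\gamma}=\rho e^{s/\gamma},\qquad \bar Z=P^{1/\gamma},\qquad \Theta=\tfrac\gamma{\gamma-1}\bar Z^{\gamma-1}.
\]
We use the relative entropy associated with $Z$, with weight $\Theta$:
\[
\eta=\tfrac12\rho|v|^2+\tfrac12|b|^2+\eta_p,\qquad
\eta_p=\frac p{\gamma-1}+P-\Theta Z=\frac{Z^\gamma-\bar Z^\gamma-\gamma\bar Z^{\gamma-1}(Z-\bar Z)}{\gamma-1}.
\]
Since $0\le Z\le C$ and $c\le\bar Z\le C$, the function $\eta_p$ is comparable to $|Z-\bar Z|^2$. It does not control $s$, so we add the test entropy
\[
\cD=\big((s-S^+)^2+z_-^2\big)\big((s-S^-)^2+z_+^2\big),
\]
and define
\[
\fe=\eta+\rho\cD,\qquad E(t)=\int\fe\,dx .
\]

On $N$, the value of $s$ indicates the plasma to which a point belongs. Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. On $N$ let
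\[
\theta=\zeta\Big(\frac{s-S^-}{S^+-S^-}\Big),\qquad \bar\theta=\mathbf 1_{z\ge0},\qquad k=|z|\,|\theta-\bar\theta|=z_+-\theta z,
\]
and define the Lipschitz function
\[
a=(A\cdot H)\,\frac{e^{S^+/\gamma}-e^{S^-/\gamma}}{\bar Z}.
\]
The product of $\theta$ or $k$ with a Lipschitz function supported in $N$ is a test entropy. Recall that $D$ acts on these functions at fixed $s$.

\begin{lemma}\label{lem:point}
On $Q$ we have
\begin{gather}
1\le C(\rho+\fe),\qquad |v|^2+|b|^2+|p-P|^2+\cD\le C\fe\le C|W-V|^2,\label{eq:p1}\\
z^2\big(|s-S|^2+|\rho-r|^2\big)+|D\cD|\le C\fe .\label{eq:p2}
\end{gather}
On $N$ we have
\begin{gather}
|\theta-\bar\theta|\le C|s-S|^2,\qquad |D\theta|\le C\fe,\label{eq:p3}\\
|s-S|+|\rho-r|\le C\big(\rho|\theta-\bar\theta|+\sqrt\fe\big),\label{eq:p4}\\
\Big|(\rho-r)\frac{A\cdot H}r-\rho a(\bar\theta-\theta)\Big|\le C\sqrt\fe .\label{eq:p5}
\end{gather}
\end{lemma}
\begin{proof}
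If $\rho$ is small, then $Z\le\bar Z/2$ and $\eta_p\ge c$. This proves the first inequality in \eqref{eq:p1}. Next, on $Q^\pm$ we have
\[
\cD=(s-S)^2\big((s-S^\mp)^2+z^2\big),
\]
so that $z^2|s-S|^2\le\cD\le C|s-S|^2$. The rest of \eqref{eq:p1} follows because $v$ and $\cD$ are bounded. The identity
\begin{equation}\label{eq:rho}
\frac{\rho-r}r=\rho\,\frac{e^{S/\gamma}-e^{s/\gamma}}{\bar Z}+\frac{Z-\bar Z}{\bar Z}
\end{equation}
gives the bound on $\rho-r$ in \eqref{eq:p2}. Since $\bar D\cD=0$ and $|\nabla\cD|\le C\sqrt\cD$ at fixed $s$, we have $|D\cD|=|v\cdot\nabla\cD|\le C\fe$.

On $N$, the condition $\theta\ne\bar\theta$ forces $|s-S|\ge c$. This is the first bound in \eqref{eq:p3}. The remaining bounds are trivial where $\cD$ is bounded below. Where $\cD$ is small, $s$ lies within $C\sqrt\cD$ of $S^+$ or of $S^-$. Then $\theta$ equals $1$ or $0$ accordingly, and $D\theta=0$. At such points, for any smooth $G$,
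\[
G(s)-G(S)=(\theta-\bar\theta)\big(G(S^+)-G(S^-)\big)+O(\sqrt\cD).
\]
Take $G(s)=s$ and $G(s)=e^{s/\gamma}$. With \eqref{eq:p1} and \eqref{eq:rho}, this gives \eqref{eq:p4} and \eqref{eq:p5}.
\end{proof}

\begin{lemma}\label{lem:rel}
For $t\in\cT$, with $I$ as in \eqref{eq:I},
\[
E(t)+\sigma(t)\le C\Big(E(0)+\int_0^tE\,d\tau+|I(t)|\Big).
\]
\end{lemma}
\begin{proof}
Write
\[
\eta=\mathcal E+\big(\tfrac12\rho|U|^2-\rho u\cdot U\big)-B\cdot H-\Theta Z+\big(P+\tfrac12|H|^2\big).
\]
By \eqref{eq:mass} and \eqref{eq:mom},
\[
\Big[\int\tfrac12\rho|U|^2-\rho u\cdot U\Big]_0^t=-\iint\rho v\cdot A+\rho v\cdot(v\cdot\nabla U).
\]
Since $\dv B=0$ and $U=0$ on the walls, $\int U\cdot(B\cdot\nabla H)=-\int H\cdot(B\cdot\nabla U)$. Thus \eqref{eq:ind} and \eqref{eq:strong} give
\begin{align*}
-\Big[\int B\cdot H\Big]_0^t={}&\iint B\cdot H\dv U-B\cdot(H\cdot\nabla U)-H\cdot(B\cdot\nabla U)\\
&+\iint v\cdot(B\cdot\nabla H)-B\cdot(v\cdot\nabla H).
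\end{align*}
By \eqref{eq:strong}, the last integrand equals $v\cdot(rA+\nabla P)+O(|v||b|)$.

Next, $\bar D\Theta=-(\gamma-1)\Theta\dv U$ and $\nabla\Theta=\nabla P/\bar Z$. Hence
\[
-\Big[\int\Theta Z\Big]_0^t=\iint(\gamma-1)\Theta Z\dv U-\frac Z{\bar Z}\,v\cdot\nabla P\;-\;\Pi_t[\Theta e^{s/\gamma}].
\]
Finally,
\[
\Big[\int P+\tfrac12|H|^2\Big]_0^t=\iint H\cdot(H\cdot\nabla U)-\big((\gamma-1)P+\tfrac12|H|^2\big)\dv U .
\]
Adding these four identities to the energy inequality, we find
\begin{align*}
\Big[\int\eta\Big]_0^t+\Pi_t[\Theta e^{s/\gamma}]\le{}&-I(t)+\iint b\cdot(b\cdot\nabla U)-\rho v\cdot(v\cdot\nabla U)+C|v||b|\\
&+\iint\Big(1-\frac Z{\bar Z}\Big)v\cdot\nabla P-\big((\gamma-1)\eta_p+\tfrac12|b|^2\big)\dv U .
\end{align*}
Both integrands are bounded by $C\fe$. By Lemma~\ref{lem:prod}, $\Pi_t[\Theta e^{s/\gamma}]\ge c\,\sigma(t)$. The same lemma and \eqref{eq:p2} give
\[
\Big[\int\rho\cD\Big]_0^t\le C\sigma(t)+C\int_0^tE\,d\tau .
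\]
We conclude by adding a small multiple of this inequality to the preceding one.
\end{proof}

\subsection{The acceleration term}
Embed $\Sigma$ isometrically in $\R^{2d-2}$ as a product of circles, so that $\psi-\Psi$ is a bounded vector whose length is comparable to $\dist(\psi,\Psi)$. We have $v\cdot\nabla z=Dz$ and $v\cdot\nabla\Psi=-D(\psi-\Psi)$. Therefore \eqref{eq:coord} gives, on $N$,
\begin{equation}\label{eq:split}
A\cdot v=\frac{A\cdot H}r\,Dz-\beta\cdot D(\psi-\Psi),
\end{equation}
with $\beta$ Lipschitz and valued in $\R^{2d-2}$.

Fix an even $\xi\in C_c^\infty(-1,1)$ with $0\le\xi\le1$ and $\xi=1$ on $[-\frac12,\frac12]$, and write $\xi_\delta=\xi(z/\delta)$. Define
\[
K(t)=\int_{|z|<\delta}\rho k\,dx,\qquad L(t)=\int\xi_{\delta_0}^2\,\rho\,|\psi-\Psi|^2\,dx,\qquad \cF=E+K+L .
\]
Since $|D(\xi_{\delta_0}^2|\psi-\Psi|^2)|\le C\xi_{\delta_0}|\psi-\Psi||v|$, the continuity equation gives
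\begin{equation}\label{eq:L}
L(t)\le L(0)+C\int_0^t(L+E)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:I}
For $t\in\cT$,
\[
|I(t)|\le C\big(K+\delta E+\delta\sigma+\delta^{-1}L\big)(t)+C_\delta\Big(\cF(0)+\int_0^t\cF\,d\tau\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:p2}, $(1-\xi_\delta)|\rho-r||v|\le C_\delta\fe$. It remains to integrate $\xi_\delta(\rho-r)$ against the two terms of \eqref{eq:split}.

\emph{Step 1: motion along the field.} We have $Dk=(\bar\theta-\theta)Dz-zD\theta$ a.e. By \eqref{eq:p3} and \eqref{eq:p5},
\[
\xi_\delta(\rho-r)\frac{A\cdot H}r\,Dz=\rho\,\xi_\delta a\,Dk+O(\fe).
\]
By the definition of $\Pi_t$,
\[
\iint\rho\,\xi_\delta a\,Dk=\Big[\int\rho\,\xi_\delta ak\Big]_0^t-\Pi_t[\xi_\delta ak]-\iint\rho k\,D(\xi_\delta a).
\]
Since $|\partial_s(\xi_\delta ak)|\le C\delta$, Lemma~\ref{lem:prod} bounds the modulus of the right side by
\[
C\big(K(t)+K(0)+\delta\sigma(t)\big)+C_\delta\int_0^tK\,d\tau .
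\]

\emph{Step 2: a trace inequality.} On $N$ set
\[
Y=\xi\big(|\psi-\Psi|/\delta\big)(\psi-\Psi),\qquad q=\rho-B\cdot\nabla z=\rho-r-b\cdot\nabla z .
\]
We have $|Y|\le\min(\delta,|\psi-\Psi|)$ and $B\cdot\nabla(\psi-\Psi)=-b\cdot\nabla\Psi$. By the chain rule,
\begin{equation}\label{eq:Y}
|DY|\le C|v|,\qquad |B\cdot\nabla Y|\le C|b|,\qquad |DY-D(\psi-\Psi)|\le C_\delta|\psi-\Psi||v| .
\end{equation}
The first inequality in \eqref{eq:p1} gives
\begin{equation}\label{eq:Y2}
\int_{|z|<2\delta}|\psi-\Psi|^2\le C(L+E),\qquad \int_{|z|<2\delta}|Y|^2\le C(L+\delta^2E).
\end{equation}
We claim that at each time in $\cT$,
\begin{equation}\label{eq:trace}
\int_{|z|<\delta}|q||Y|\le C\big(K+\delta E+\delta^{-1}L\big).
\end{equation}
By \eqref{eq:p4},
\[
|q||Y|\le C\big(\rho k+(|Y|-|z|)_++\sqrt\fe\,|Y|\big).
\]
For $y\ge0$ let $G(z,y)=\int_0^z(y-|z'|)_+\,dz'$. Then $|G|\le y^2$ and $|\partial_yG|\le y$. Expand the identity
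\[
\int B\cdot\nabla\big(\xi_{2\delta}\,G(z,|Y|)\big)=0,
\]
and use \eqref{eq:Y} together with $B\cdot\nabla z\ge c-C|b|$. This gives
\[
\int_{|z|<\delta}(|Y|-|z|)_+\le C\int_{|z|<2\delta}|Y||b|+\delta^{-1}|Y|^2 .
\]
Now \eqref{eq:trace} follows from $\sqrt\fe\,|Y|\le\delta\fe+\delta^{-1}|Y|^2$ and \eqref{eq:Y2}.

\emph{Step 3: motion across the field.} Let $f=\xi_\delta\,\beta\cdot Y$. By \eqref{eq:Y},
\[
\big|\xi_\delta(\rho-r)\,\beta\cdot D(\psi-\Psi)-q\,Df\big|\le C_\delta\big(\fe+|\psi-\Psi|^2+|q||Y|\big)\mathbf 1_{|z|<\delta}.
\]
By \eqref{eq:Y2} and \eqref{eq:trace}, the space integral of the right side is at most $C_\delta\cF$. Subtracting \eqref{eq:ertel} from \eqref{eq:mass} with $\varphi=f$, we obtain
\[
\iint q\,Df=\Big[\int qf\Big]_0^t-\iint Dz\;B\cdot\nabla f .
\]
The two boundary terms are bounded by \eqref{eq:trace}. The last integrand is supported in $\{|z|<\delta\}$ and bounded by $C_\delta|v|(|b|+|Y|)$. Its space integral is therefore at most $C_\delta\cF$.
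\end{proof}

\subsection{Restriction to field lines}
The coefficient of $K(t)$ in Lemma~\ref{lem:I} is not small. We now use Lemma~\ref{lem:1d} to gain a factor $\delta$.

\begin{lemma}\label{lem:K}
For $t\in\cT$,
\[
K(t)\le C\delta\big(E(t)+\sigma(t)\big)+C_\delta\Big(\cF(0)+\int_0^tE\,d\tau\Big).
\]
\end{lemma}
\begin{proof}
Fix $t\in\cT$ with $t>0$. Extend all functions from $[0,t]$ to $\tau\in(-\delta,t+\delta)$ by freezing their values at the times $0$ and $t$. Set $w=Dz$ for $0<\tau<t$, and $w=0$ otherwise. Thus $w$ is bounded and $|w|\le C\sqrt\fe$. Let
\[
\mathcal X=\{(\tau,x):-\delta<\tau<t+\delta,\ |z|<8\delta\},\qquad \Xi=(\tau,z,\psi):\mathcal X\to R\times\Sigma .
\]

Let $\Sigma_0\subset\Sigma$ be a null set carrying the singular part of the image of $d\tau\,dx$ under $\psi$. By disintegration there are finite measures $\mu_h\ge0$ on $\mathcal X\cap\{\psi=h\}$ such that $d\tau\,dx=\int_\Sigma\mu_h\,dh$ on $\{\psi\notin\Sigma_0\}$. For a bounded Borel function $f$, let $\langle f\rangle_h$ be the image of $f\mu_h$ under $(\tau,z)$. We claim that for a.e.\ $h$ the measures
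\[
m_+=\langle\rho\theta\rangle_h,\quad m_-=\langle\rho(1-\theta)\rangle_h,\quad
j_+=\langle\rho\theta w\rangle_h,\quad j_-=\langle\rho(1-\theta)w\rangle_h,\quad \nu=\langle\fe\rangle_h
\]
satisfy the hypotheses of Lemma~\ref{lem:1d} with $\Lambda\le C$. Note that $\kappa=\langle\rho|\theta-\bar\theta|\rangle_h$.

\emph{Hypothesis (a)} holds because all functions are independent of $\tau$ on each of the two added intervals.

\emph{Hypothesis (b).} By \eqref{eq:degree}, for a.e.\ $h$,
\begin{equation}\label{eq:leb}
\langle B\cdot\nabla z\rangle_h=\Leb .
\end{equation}
From $B\cdot\nabla z=r+b\cdot\nabla z$ we get $1\le C(B\cdot\nabla z+C\fe)$, and hence $\langle1\rangle_h\le C(\Leb+\nu)$. By the Cauchy--Schwarz inequality,
\[
\langle\sqrt\fe\rangle_h(\cA)\le C\big(\sqrt{|\cA|\,\nu(\cA)}+\nu(\cA)\big).
\]
Now (b) follows from the bounds on $w$, the identity $m-\Leb=\langle\rho-r-b\cdot\nabla z\rangle_h$, and \eqref{eq:p4}.

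\emph{Hypothesis (c).} Let $g\in C^1_c(R)$ and $0\le F\in C^1(\Sigma)$, with $g$ evaluated at $(\tau,z)$. Integration over the two added intervals produces the boundary terms in $\Pi_t$, with the opposite sign. Since $D\psi=0$, it follows that
\[
\int_{\mathcal X}\rho\theta F(\psi)(\partial_\tau g+w\,\partial_zg)\,d\tau\,dx=-\Pi_t[\theta F(\psi)g]-\iint\rho F(\psi)\,g\,D\theta .
\]
If $\theta$ is replaced by $1$, the right side vanishes by \eqref{eq:mass}. In general, by Lemma~\ref{lem:prod} and \eqref{eq:p3}, its modulus is at most $\norm g_\infty\int_\Sigma F\,d\varpi$. Here $\varpi$ is the image under $\psi$ of the measure $C(\sigma_t+\fe\,d\tau\,dx)$ restricted to $N\cap\{0\le\tau\le t\}$.

Let $\omega(h)$ be the density of the absolutely continuous part of $\varpi$. Since $F$ is arbitrary, we may compare densities in $h$. Letting $g$ range over a countable dense set, we obtain (c) for a.e.\ $h$, with
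\begin{equation}\label{eq:omega}
\int_\Sigma\omega(h)\,dh\le C\sigma(t)+C\int_0^tE\,d\tau .
\end{equation}

\emph{Hypothesis (d).} The map $\Xi$ is Lipschitz, with Jacobian $|B\cdot\nabla z|$. By the area formula, the set where the Jacobian vanishes or is undefined has null image, and almost every fiber of $\Xi$ is finite. The same formula shows that, for a.e.\ $h$, the absolutely continuous part of $\langle f\rangle_h$ has density
\[
\sum_{\Xi^{-1}(\tau,z,h)}\frac f{|B\cdot\nabla z|}.
\]
By \eqref{eq:leb}, the signs of $B\cdot\nabla z$ over almost every fiber add up to $1$.

If the fiber is a single point, the densities satisfy $j_\pm=w\,m_\pm$ with the same $w$, so $m\,j_\pm=j\,m_\pm$. Otherwise the fiber contains a point with $B\cdot\nabla z<0$. There $|b|\ge c$, so the density of $\nu$ is at least $c$. By Chebyshev's inequality, this second case occurs on a subset of $R$ of area at most $C\nu(R)$. This proves the claim.

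We now integrate \eqref{eq:1d} in $h$. We have
\[
\int_\Sigma\nu(R)\,dh\le\delta E(0)+\delta E(t)+\int_0^tE\,d\tau,\qquad
\int_\Sigma\nu(R_*)\,dh\le\int_0^tE\,d\tau .
\]
By \eqref{eq:p2} and \eqref{eq:p3}, $k\le C_\delta\fe$ where $|z|\ge\delta$. So the term containing $\kappa^0$ contributes at most $C_\delta\cF(0)$. The term containing $\omega$ is bounded by \eqref{eq:omega}.

The left side of \eqref{eq:1d} integrates to the part of $K(t)$ coming from $\{\psi\notin\Sigma_0\}$. On the set $\{\psi(t)\in\Sigma_0\}$ the area formula gives $B\cdot\nabla z=0$ a.e., and hence $\fe\ge c$. This set contributes at most $C\delta E(t)$ to $K(t)$.
\end{proof}

\subsection{Stability and uniqueness}
Combining Lemmas~\ref{lem:rel}, \ref{lem:I}, and \ref{lem:K} with \eqref{eq:L}, we obtain for $t\in\cT$
\[
E(t)+\sigma(t)\le C\delta\big(E(t)+\sigma(t)\big)+C_\delta\Big(\cF(0)+\int_0^t\cF\,d\tau\Big).
\]
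Fix $\delta$ so that $C\delta\le\frac12$, and absorb the first term on the right. Using Lemma~\ref{lem:K} and \eqref{eq:L} once more, we get
\[
\cF(t)\le C\cF(0)+C\int_0^t\cF\,d\tau .
\]
The function $\cF$ is bounded, and $\cF(0)\le C\varepsilon^2$ by \eqref{eq:p1} and \eqref{eq:p3}. Gronwall's lemma gives $\cF(t)\le C\varepsilon^2$ for all $t\in\cT$.

By \eqref{eq:p1}, this bounds the first term in \eqref{eq:main}. For the second, use \eqref{eq:p4} where $|z|<\delta$ and \eqref{eq:p2} elsewhere:
\[
\int|z|\big(|\rho-r|^2+|s-S|^2\big)\le C(K+E)\le C\varepsilon^2 .
\]
Since $|z|$ is comparable to $\dist(x,\Gamma_t)$, Proposition~\ref{prop:main} is proved.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d=3$, the estimate \eqref{eq:main} is Proposition~\ref{prop:main}. For $d=2$, we apply the proposition with the flux map of Lemma~\ref{lem:2d}. For any $l>0$, splitting $\Omega$ at distance $l$ from $\Gamma_t$ gives
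\[
\norm{(\rho-r,s-S)(t)}_{L^2}^2\le Cl+C\varepsilon^2/l .
\]
Optimizing in $l$ yields \eqref{eq:main2}. If $\varepsilon=0$, the two estimates show that $W=V$ a.e.
\end{proof}

\section{AI Use Disclosure}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
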